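# Copies of ℚ in the lift of Thompson's group T: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belk, Hyde and Matucci proved that the lift $\overline T$ of Thompson's group $T$ to the real line has continuum many subgroups isomorphic to $\mathbb Q$, and that every such subgroup contains the center. We give a short proof that uses only the definition of $\overline T$. The subgroups come from repeatedly subdividing the line. For the statement about the center, we replace Higman's theorem on roots in Thompson's group $V$ by the chain rule and the pigeonhole principle.

## 1. Introduction

Let $z(x)=x+1$. The group $\overline T$ of Ghys and Sergiescu [GS] consists of the piecewise linear homeomorphisms $f$ of $\mathbb R$ such that:

- the breakpoints of $f$ are dyadic rationals, with finitely many in each compact interval;
- each linear piece has the form $2^e x+d$, with $e\in\mathbb Z$ and $d$ a dyadic rational;
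- $f$ commutes with $z$.

The quotient $\overline T/\langle z\rangle$ is Thompson's group $T$.

**Theorem** (Belk–Hyde–Matucci [BHM]).

**(a)** *The group $\overline T$ has exactly continuum many subgroups isomorphic to $\mathbb Q$.*

**(b)** *Every subgroup of $\overline T$ isomorphic to $\mathbb Q$ contains the center of $\overline T$.*

Since $T$ is finitely presented [CFP], so is $\overline T$. The theorem therefore gives an explicit finitely presented group containing $\mathbb Q$, answering a question of Bridson and de la Harpe. Kojima and Sheng [KS] have since proved the analogue of (a) for the Brin–Thompson groups $nV$ with $n\ge2$.

### Previous proofs

Bleak, Kassabov and Matucci [BKM] embedded $\mathbb Q/\mathbb Z$ in $T$, which yields a copy of $\mathbb Q$ in $\overline T$. The proof of (a) in [BHM] rests on a root-extraction lemma. One chooses dyadic piecewise linear maps between parts of a fundamental domain, solves for the last map, extends by conjugation, and checks that the result is a root.

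The deeper part is (b). It is deduced in [BHM] from Higman's theorem that an element of infinite order in $V$ does not have roots of arbitrarily large order [Hi, Corollary 9.3]. Two other routes to the required fact are available.

- As noted in [KS], one can combine Farley's proper action of $V$ on a CAT(0) cube complex with Haglund's theorem on isometries of such complexes.
- One can examine slopes at periodic points. This requires the theorem of Ghys and Sergiescu that every element of $T$ has a periodic point [GS], reproved in [Li, Ca, DL].

### What is new

The theorem is not new. Our contribution is a proof that needs none of these results.

For (a), we write all the roots down directly, so there is no root-extraction lemma. Each relation holds because two affine maps have the same domain and range. The construction is a stripped-down version of the nested partitions of [BKM], with a binary choice at each stage to produce continuum many subgroups.

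The main simplification is in (b). We observe that if $f^k=g$ and $k$ is large compared with the derivative jumps of $g$, then integrality forces the jumps of the *root* $f$ to cancel along each of its orbits. A count of linear pieces then shows that $f$ has finite order modulo $z$. No tree diagrams, normal forms, cube complexes or rotation numbers are involved. We recover Higman's bound only for $T$, which is all that the theorem requires.

Cancellation of jumps along orbits is known as property (D); see Minakawa [Mi] and Liousse [Li]. The idea of controlling dyadic denominators by slopes appears in Liousse's proof that rotation numbers in $T$ are rational [Li], where the slope estimate comes from Denjoy's inequality. Related arguments on the growth of singularities under iteration appear in [No, GL].

## 2. Proof of (a)

Let $P_1$ be the subdivision of $\mathbb R$ into the intervals $[i,i+1]$, $i\in\mathbb Z$. For $n\ge2$, obtain $P_n$ by cutting every interval of $P_{n-1}$ into $n$ pieces of relative lengths

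$$\frac12,\ \frac14,\ \dots,\ \frac1{2^{n-1}},\ \frac1{2^{n-1}}.$$

At each stage, either use this order in every interval or use the reverse order in every interval. All the resulting intervals have dyadic endpoints, and their lengths are powers of $2$.

Let $s_n$ be the increasing homeomorphism that maps each interval of $P_n$ affinely onto the next one. Then $s_1=z$, and

$$s_n^{\,n}=s_{n-1}\qquad(n\ge2).$$

Indeed, both sides map each interval of $P_n$ affinely onto the interval $n$ places to its right. For $s_{n-1}$, this holds because all intervals of $P_{n-1}$ were cut in the same proportions.

In particular $s_n^{\,n!}=z$. So $s_n$ commutes with $z$, and hence lies in $\overline T$. The relations show that

$$\mathbb Q\longrightarrow\overline T,\qquad k/n!\longmapsto s_n^{\,k}$$

is a well-defined homomorphism. It is injective because $s_n^{\,k}(0)\neq0$ for $k\ne0$.

The image determines every $s_n$, since $s_n$ is the unique $n!$-th root of $z$ in that copy of $\mathbb Q$. It therefore determines the order chosen at each stage $n\geq3$: the ratio $s_n(0)/s_{n-1}(0)$ is $1/2$ for one order and $1/2^{n-1}$ for the other. Thus we obtain continuum many distinct subgroups. There cannot be more, because $\overline T$ is countable. ∎

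## 3. Proof of (b)

For $f\in\overline T$, define the *jump* of $f$ at $x$ using the right and left slopes:

$$j_f(x)=\log_2 f'_+(x)-\log_2 f'_-(x).$$

This is a finitely supported, integer-valued function on the circle $\mathbb R/\mathbb Z$, on which $f$ also acts. For any such function $\nu$, write $\|\nu\|=\sum_{x\in\mathbb R/\mathbb Z}|\nu(x)|$. The chain rule gives

$$j_{f^n}=j_f+j_f\circ f+\dots+j_f\circ f^{n-1}.\tag{1}$$

**Lemma.** *Let $f\in\overline T$. If $\|j_{f^k}\|<k$ for some $k\geq1$, then some positive power of $f$ lies in $\langle z\rangle$.*

*Proof.* **Step 1: the jumps cancel along orbits.** Let $O\subset\mathbb R/\mathbb Z$ be an orbit of $\langle f\rangle$. Summing (1) over $O$ gives

$$\sum_{x\in O}j_{f^k}(x)=k\sum_{x\in O}j_f(x).$$

The left side has absolute value less than $k$, and the right side is an integer multiple of $k$. So $j_f$ sums to zero on every orbit.

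**Step 2: the powers of $f$ have bounded slopes.** Taking partial sums along orbits, we can write

$$j_f=\nu\circ f-\nu$$

with $\nu$ finitely supported and integer-valued. Explicitly, in each orbit meeting the support of $j_f$, cover that part of the support by distinct consecutive points $x,f(x),\dots,f^r(x)$. Put $\nu(f^i(x))=\sum_{0\le l<i}j_f(f^l(x))$ for $0\le i\le r$, and put $\nu=0$ elsewhere. The identity holds at $f^r(x)$ by Step 1, and at all other points by construction.

Now (1) telescopes to $j_{f^n}=\nu\circ f^n-\nu$. Hence $\|j_{f^n}\|\le C:=2\|\nu\|$ for all $n\geq0$, so any two slopes of $f^n$ have ratio at most $2^C$. The average slope of $f^n$ on $[0,1]$ is $1$. Therefore all slopes of $f^n$ lie in the finite set $\{2^e: |e|\le C\}$.

**Step 3: there are finitely many powers modulo $z$.** Every linear piece of $f$ has the form $c(x-m)+d+m$, where $m\in\mathbb Z$ and $cx+d$ is one of the finitely many pieces over $[0,1]$. So there is an $N\geq0$ such that the constant terms of all pieces of $f$ lie in $2^{-N}\mathbb Z$.

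Composing a piece $ax+b$ of $f^n$ with a piece $cx+d$ of $f$ gives $acx+(ad+b)$, and $a\in2^{-C}\mathbb Z$ by Step 2. By induction, the constant terms of all pieces of all $f^n$ with $n\geq0$ lie in $2^{-C-N}\mathbb Z$.

Let $h_n=z^{-m_n}f^n$, where $m_n=\lfloor f^n(0)\rfloor$. The graph of $h_n$ over $[0,1]$ lies in the rectangle $[0,1]\times[0,2]$. Only finitely many lines with the permitted slopes and constant terms meet this rectangle. A graph can pass from one line to another only where they cross, so there are only finitely many possible graphs. Each $h_n$ is determined by its graph over $[0,1]$. Thus $h_p=h_q$ for some $p>q$, and $f^{p-q}\in\langle z\rangle$. ∎

Now let $A\le\overline T$ be isomorphic to $\mathbb Q$. Choose $g\in A\setminus\{1\}$, an integer $k>\|j_g\|$, and $f\in A$ with $f^k=g$. By the Lemma, $f^n=z^m$ for some $n\ge1$ and $m\in\mathbb Z$. Here $m\neq0$, because $A$ is torsion-free.

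We conclude as in [BHM]. Since $z^m\in A$ and $A$ is divisible, there is an $h\in A$ with $h^m=z^m$. Then $(hz^{-1})^m=1$. An increasing homeomorphism of $\mathbb R$ of finite order is the identity, so $z=h\in A$.

It remains to check the standard fact that the center is $\langle z\rangle$. A central element $c$ commutes with all dyadic translations, so $c(x)=x+c(0)$ for dyadic $x$, and by continuity for all $x$. This translation must preserve the set of breakpoints of every element of $\overline T$. Consider the element that maps each interval of the subdivision with vertices $\{0,\frac12,\frac34\}+\mathbb Z$ affinely onto the next. Its breakpoints are exactly these vertices, and only integer translations preserve this set. So $c\in\langle z\rangle\le A$. ∎

**Remark.** The function $j_f$ depends only on the image of $f$ in $T$. The Lemma therefore gives an explicit form of Higman's bound for $T$: if $g\in T$ has infinite order and has a $k$-th root in $T$, then $k\le\|j_g\|$.
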